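\documentclass[conference,compsoc]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite,algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\bm{e}}
\newcommand{\bz}{\bm{z}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\et}{\textit{et al.}}

\begin{document}

\title{Private Retrieval of Bits and Merkle Proofs from Two Servers\\
with Optimal Download via Role Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two-server Private Information Retrieval (PIR), a client reads one
of $N$ bits while each server learns nothing about its position. It has
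been known for two decades that queries of length $N^{o(1)}$ force the
client to download $\Omega(\log N)$ bits. No scheme with such queries was
known to have even polylogarithmic download; the best bound, due to Ball,
Podolskii and Prior (2026), is $(\log N)^{O(\log\log N)}$. In this work,
we close the gap. We construct a perfectly private and perfectly correct
scheme that downloads $\lceil\log N\rceil+2$ bits and has queries of
length $2^{(\log\log N)^{O(1)}}$. This download is optimal up to a factor
$1+o(1)$. More generally, answers of $a\le\log N$ bits are achievable with
queries of $N\cdot2^{-a+o(a)}$ bits, which matches the lower bound of
Goldreich \et~(2002) for linear schemes. In particular, two-query locally
decodable codes of length $\exp(N^{o(1)})$ exist over alphabets of size
$O(N)$. For Merkle proofs, we obtain two-server retrieval with zero storage
overhead, a download of $k+2$ times the proof size, and an upload of
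$N^{1/k+o(1)}$ bits. The main tool is \textit{role switching}, in which one
server plays either side of an inner PIR scheme, depending on a masked index.
\end{abstract}

\section{Introduction}

Private Information Retrieval (PIR)~\cite{CGKS} hides from the holders of a
database which item a client is reading. When the database is a Merkle tree
and the client wants a Merkle proof, TreePIR, proposed by Dau
\et~\cite{TreePIR}, reduces the task to $h$ ordinary retrievals from
disjoint parts of the tree, where $h$ is the height. This removes the
storage overhead of earlier batch-PIR schemes~\cite{Angel}. The overhead
that remains is that of the underlying PIR scheme, which may send back far
more data than the client asked for.

\subsection{The Problem of Interest}

We study how small this \textit{download} can be in the basic
information-theoretic setting of two non-colluding servers. Suppose that
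each server holds the same $N$ bits. If the client may upload $N$ bits, then
one bit from each server is enough~\cite{CGKS}. Shorter queries require
longer answers. Goldreich \et~\cite{GKST} proved that linear schemes with
$t$-bit queries and $a$-bit answers satisfy
\begin{equation}\label{eq:gkst}
t+a=\Omega(N/2^a).
\end{equation}
Wehner and de Wolf~\cite{WdW}, extending~\cite{KdW}, proved the same for
arbitrary schemes with $2^{2a}$ in place of $2^a$.

These bounds allow each additional bit of download to shrink the upload by
a constant factor. They say nothing once $a$ exceeds $\log N$. The question
is whether this reflects a weakness of the proofs, or whether logarithmic
answers really suffice for very short queries.

\subsection{Applications}

\textbf{Merkle proofs.} A client of a Certificate Transparency log who
requests a Merkle proof reveals which website it is
visiting~\cite{LG,Kales}. A proof consists of a few dozen hashes. Ideally,
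fetching it privately should cost a download comparable to fetching it in
the clear, together with an upload much smaller than the log.

\textbf{Locally decodable codes} (LDCs). The answers of a server to all
possible queries form a codeword of a two-query LDC~\cite{KT}, and the
answer length is the logarithm of the alphabet size. Over a fixed alphabet,
such codes have exponential length~\cite{GKST,KdW}. Our question asks how
large the alphabet must be before this stops being true.

\subsection{Known Two-Server Solutions}

Table~\ref{tab:compare} lists the main schemes. After a long period during
which $O(N^{1/3})$ was the best known communication, Dvir and
Gopi~\cite{DG} obtained $N^{o(1)}$. Very recently, Ball, Podolskii and
Prior~\cite{BPP} reached $2^{O((\log\log N)^2)}$ for both upload and
download. To the best of our knowledge, every earlier scheme with
polylogarithmic download has upload $N^{1-o(1)}$.

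\begin{table}[t]
\centering
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.35}
\caption{Two-server information-theoretic PIR for one of $N$ bits.}
\label{tab:compare}
\begin{tabular}{l|c|c}
\hline
\textbf{Scheme} & \textbf{Upload} & \textbf{Download}\\
\hline
Chor \et~\cite{CGKS} & $O(N)$ & $2$\\
Chor \et~\cite{CGKS} & $O(N^{1/3})$ & $O(N^{1/3})$\\
Dvir--Gopi~\cite{DG} & $2^{\tilde O(\sqrt{\log N})}$
 & $2^{\tilde O(\sqrt{\log N})}$\\
Ball \et~\cite{BPP} & $2^{O((\log\log N)^2)}$ & $2^{O((\log\log N)^2)}$\\
\textbf{This work} & $2^{(\log\log N)^{O(1)}}$ & $\lceil\log N\rceil+2$\\
\hline
Lower bound & if $N^{o(1)}$ & $(1-o(1))\log N$\\
\hline
\end{tabular}
\end{table}

\subsection{Our Proposal}

We start from the form of the scheme in~\cite{BPP}. The first server sees a
masked index $u\in\bits^n$, where $n=\lceil\log N\rceil$, and returns one
bit. The second server sees only the client's coins $\rho$. It returns the
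coefficients of a low-degree polynomial, which the client evaluates at $u$.
The number of these coefficients is superpolynomial in $n$, and they make
up the download.

We make this polynomial \textit{affine}. Each of its terms is a product of
a monomial in $u$, known to the first server, and a coefficient $g(\rho)$,
known to the second. We regard $g$ as a new database and $\rho$ as an index
into it, and prepare a second, inner PIR scheme for this retrieval. The
first server receives the first inner query if the monomial equals $1$. If
the monomial equals $0$, it receives the \textit{second} inner query and a
masked copy of the decoding vector. The second server knows $\rho$ and all
inner coins, so it can account for either outcome. The masks can be chosen
so that the correction it has to supply is affine in $u$, whatever the
degree of the monomial. An affine function has $n+1$ coefficients.

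\subsection{Contributions}

\begin{itemize}
\item We determine the \textit{optimal download} of two-server PIR with
subpolynomial upload. It is $(1+o(1))\log N$ bits
(Theorems~\ref{thm:lower} and~\ref{thm:main}).
\item We show that~\eqref{eq:gkst} is tight for \textit{every} answer length
$a\le\log N$, up to a factor $2^{(\log a)^{O(1)}}$. Equivalently, we
determine the logarithm of the length of linear two-query LDCs with $a$-bit
symbols up to this factor (Corollary~\ref{cor:ldc}).
\item For records of at least $\log N$ bits, we achieve a \textit{constant}
download overhead with upload $N^{\varepsilon}$, for every fixed
$\varepsilon>0$. This applies to Merkle proofs in trees of any shape, with
zero storage overhead (Corollary~\ref{cor:merkle}).
\end{itemize}

These results concern communication. We do not bound the running time of
the servers by a polynomial in $N$, and our upload is larger than that
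of~\cite{BPP}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:retrieval} states
the results and reduces them to the construction of what we call
splittings. Section~\ref{sec:switch} constructs these by role switching, and
Section~\ref{sec:conclusion} concludes. The appendices contain the
remaining proofs.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are binary, $[n]=\{1,\ldots,n\}$, and $\one_Z$ is the indicator
function of a set $Z$. All fields are finite of characteristic two, so signs
play no role. We identify $\bits$ with $\F_2$ and $w$-bit records with
elements of $K=\F_{2^w}$.

\subsection{Polynomials on the Cube}

For $u\in\bits^n$ and $T\subseteq[n]$, let $u_T=\prod_{i\in T}u_i$, and let
$u|_T$ be the restriction of $u$ to $T$. Every function $\bits^n\to K$ is a
unique linear combination of the monomials $u_T$. Its \textit{degree} is the
largest $|T|$ that occurs.

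\subsection{Two-Server Private Information Retrieval}

\begin{definition}[Two-server PIR]
Both servers hold a database $f\colon[N]\to K$. A client with an index $x$
uses private coins to generate two queries of at most $t$ bits each. Each
server returns an answer of fixed length, determined by $f$ and its query.
The client then outputs an element of $K$.
\begin{itemize}
\item (\textbf{Privacy}) The distribution of each query is the same for all
$x$.
\item (\textbf{Correctness}) The output always equals $f(x)$.
\end{itemize}
The \textit{download} is the total length of the two answers. The scheme is
\textit{linear} if the answers are linear in $f$.
\end{definition}

Except in Theorem~\ref{thm:lower}, both requirements hold perfectly. By
padding with zeros, we regard $f$ as a function on $\bits^n$, where
$n=\lceil\log N\rceil$.

\section{Private Retrieval with Optimal Download}
\label{sec:retrieval}

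\subsection{Problem Description}

We want the smallest download for a given query length. The benchmark is
the following form of the bound in~\cite{WdW}, which allows answers of
unequal lengths. For completeness, we prove it in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Consider a two-server scheme for $N$ bits, linear or not, that is private
and, for every database and index, is correct with probability at least
$1/2+\varepsilon$. If its queries have $t$ bits and its download is $d$
bits, then
\[
(t+d+1)\,2^d\ \ge\ 2\varepsilon^2N.
\]
In particular, for fixed $\varepsilon$, if $t=N^{o(1)}$ then
$d\ge(1-o(1))\log N$.
\end{theorem}

\subsection{Our Solution}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $N\ge4$ and $n=\lceil\log N\rceil$. The following linear two-server
PIR schemes exist.
\begin{enumerate}
\item For $N$ bits, a scheme with answers of $1$ and $n+1$ bits and queries
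of $2^{(\log n)^{O(1)}}$ bits.
\item For $N$ bits and every $a\ge3$, a scheme with two answers of $a$ bits
and queries of $\lceil N/2^{a-1}\rceil\cdot2^{(\log a)^{O(1)}}$ bits.
\item For every $k\in[n]$ and $N$ records of $w\ge\lceil n/k\rceil$ bits, a
scheme with answers of $w$ and $(k+1)w$ bits and queries of
$wN^{1/k}\cdot2^{(\log n)^{O(1)}}$ bits.
\end{enumerate}
All implied constants are absolute.
\end{theorem}

The three schemes come from one object, which abstracts the structure found
in~\cite{BPP}. One party knows a \textit{public} string $u$, and the other
knows a \textit{hidden} string $\gamma$ and some pads $\beta$. The first
party also receives a message $v$ that reveals nothing about $\gamma$.

\begin{definition}[Splitting]
Let $\Phi$ be a set of functions $\bits^n\to K$. An
$(n,\Phi)$-\textit{splitting} over $K$ of \textit{cost} $M$ is a map
$v=V(u,\gamma,\beta)$, with $u,\gamma\in\bits^n$,
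$\beta\in\bits^{M-n}$ and $v\in\bits^M$, that satisfies two conditions.
\begin{itemize}
\item (S1) For uniform $\beta$, the distribution $\mathcal D_u$ of $v$
depends on $u$ only.
\item (S2) For every $F\colon\bits^n\times\bits^n\to K$ there are functions
$A_F$ and $B_{F,\phi}$ such that, for all $u,\gamma,\beta$,
\[
F(u,\gamma)=A_F(u,v)+\sum_{\phi\in\Phi}\phi(u)\,B_{F,\phi}(\gamma,\beta).
\]
\end{itemize}
\end{definition}

Shorter pads and messages are filled up with unused bits. By choosing $A_F$
and $B_{F,\phi}$ on a basis, we may assume that they are linear in $F$. A
splitting over $\F_2$ is also a splitting over any $K$, of the same cost:
apply (S2) to each coordinate of $F$ in an $\F_2$-basis of $K$.

For a database $f$, we write $A_f$ and $\bm B_f=(B_{f,\phi})_{\phi\in\Phi}$
for the functions associated with $F(u,\gamma)=f(u+\gamma)$.

\begin{algorithm}[htb]
\caption{\textbf{Retrieve}$(x)$, given an $(n,\Phi)$-splitting}
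\label{alg:pir}
\begin{algorithmic}[1]
\STATE Client draws $\rho=(\gamma,\beta)\in\bits^M$ uniformly;
\STATE Client sets $u:=x+\gamma$ and $\tau:=(u,V(u,\gamma,\beta))$;
\STATE Client keeps the \textit{decoding vector}
$\be:=(\phi(u))_{\phi\in\Phi}$;
\STATE Server 1 receives $\tau$ and returns $A_f(\tau)$;
\STATE Server 2 receives $\rho$ and returns $\bm B_f(\rho)$;
\STATE Client outputs $A_f(\tau)+\langle\bm B_f(\rho),\be\rangle$;
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:pir}
Algorithm~\ref{alg:pir} is a linear two-server PIR scheme with queries of at
most $2M$ bits and answers of $1$ and $|\Phi|$ elements of $K$. Both $\tau$
and $\be$ are functions of $(x,\rho)$.
\end{lemma}
\begin{proof}
Correctness is (S2). The query $\rho$ is uniform. For every $x$, the string
$u$ is uniform and, by (S1), the message has conditional distribution
$\mathcal D_u$. Hence the distribution of $\tau$ does not depend on $x$.
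\end{proof}

It therefore suffices to find cheap splittings in which $\Phi$ is very
small. The next theorem is proved in Section~\ref{sec:switch}.

\begin{theorem}[Splitting Theorem]\label{thm:split}
Let $n\ge2$.
\begin{enumerate}
\item There is an $(n,\{1,u_1,\ldots,u_n\})$-splitting over $\F_2$ of cost
$2^{(\log n)^{O(1)}}$.
\item For $k\in[n]$ and $w\ge\lceil n/k\rceil$, there is an
$(n,\Psi)$-splitting over $\F_{2^w}$ with $|\Psi|\le k+1$, of cost
$w2^{n/k}\cdot2^{(\log n)^{O(1)}}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements 1) and 3) follow from Lemma~\ref{lem:pir} and
Theorem~\ref{thm:split}, since $2^n<2N$.

For 2), we let \textit{both} servers play the hidden side. Arrange the
database in $L=\lceil N/2^{a-1}\rceil$ rows
$f_1,\ldots,f_L\colon\bits^{a-1}\to\F_2$, and suppose that the client wants
$f_{i^*}(u)$. Take the splitting of Theorem~\ref{thm:split}.1 for strings of
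length $a-1$, so that $|\Phi|=a$. Let the hidden string be a bit $\gamma$
followed by zeros, and put $F_i(u,\gamma)=\gamma f_i(u)$.

Independently for each row $i$, the client does the following.
\begin{itemize}
\item It draws a uniform bit $\gamma_{i,1}$. It sets
$\gamma_{i,2}=\gamma_{i,1}+1$ if $i=i^*$, and $\gamma_{i,2}=\gamma_{i,1}$
otherwise.
\item It draws $v_i$ from $\mathcal D_u$, independently of these bits.
\item For $s=1,2$, it draws $\beta_{i,s}$ uniformly among the pads that
satisfy $V(u,\gamma_{i,s},\beta_{i,s})=v_i$.
\end{itemize}
By (S1), such pads exist and each pair $(\gamma_{i,s},\beta_{i,s})$ is
uniform. Server $s$ receives its $L$ pairs, so its query is a uniform
string. It returns the $a$ bits
\[
c_{s,\phi}=\sum_{i=1}^LB_{F_i,\phi}(\gamma_{i,s},\beta_{i,s}),
\qquad\phi\in\Phi.
\]
When we add (S2) for $s=1$ and $s=2$, the terms $A_{F_i}(u,v_i)$ cancel.
Thus
\[
\sum_{\phi}\phi(u)(c_{1,\phi}+c_{2,\phi})
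=\sum_i(\gamma_{i,1}+\gamma_{i,2})f_i(u)=f_{i^*}(u),
\]
as required.
\end{proof}

\begin{corollary}[Two-query LDCs]\label{cor:ldc}
For every $a\ge3$ there is an $\F_2$-linear code $\F_2^N\to(\F_2^a)^m$ with
\[
\log m\le\lceil N/2^{a-1}\rceil\cdot2^{(\log a)^{O(1)}}
\]
such that, when a $\delta$ fraction of the symbols is corrupted, any message
bit can be decoded from two symbols with probability at least $1-2\delta$.
In particular, an alphabet of size at most $4N$ allows
$\log m\le2^{(\log\log N)^{O(1)}}$.
\end{corollary}
\begin{proof}
In scheme 2), the two servers apply the same function to uniformly
distributed queries. Take the table of this function as the codeword. For
the last claim, let $a=\lceil\log N\rceil+1$.
\end{proof}

\begin{corollary}[Merkle proofs]\label{cor:merkle}
Consider a binary Merkle tree of any publicly known shape, with height $h$,
$N\ge4$ non-root nodes, and hashes of $\lambda\ge\log N$ bits. For every
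$k\le\lceil\log N\rceil$, a proof can be retrieved with perfect privacy from
two servers that each store every node once. The download is
$(k+2)h\lambda$ bits, and the upload is
$h\lambda N^{1/k}\cdot2^{(\log\log N)^{O(1)}}$ bits.
\end{corollary}
\begin{proof}
As in~\cite{TreePIR}, label each non-root node by the hash of its sibling,
so that proofs become root-to-leaf paths. Partition these nodes into $h$
classes that meet every such path at most once. Classes by depth work for
any tree, and the balanced classes of~\cite{TreePIR} work for perfect trees.
Run scheme 3) independently on each class, with a dummy index for each class
that the path misses.
\end{proof}

For fixed $k$ and $h,\lambda=N^{o(1)}$, the upload is $N^{1/k+o(1)}$.
Letting $k$ grow arbitrarily slowly makes it $N^{o(1)}$.

\subsection{Related Works and Performance Comparisons}

\textbf{Matching-vector schemes}~\cite{Yek,Efr,DG} gave the first
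subpolynomial PIR with a constant number of servers; see~\cite{GR} for
recent progress. With three servers, the answers can be single bits. With
two servers, the answers in~\cite{DG} are about as long as the queries.

\textbf{The scheme of Ball, Podolskii and Prior}~\cite{BPP} is the closest
earlier work, and ours builds on it. They introduced the decomposition into
a value computed from a uniform message and a low-degree correction. They
also introduced the stage-by-stage reduction of the public degree by masked
words, over odd prime fields and in characteristic two. Their main
construction stops at degree $\Theta(\log n)$, which gives answers of
$n^{\Theta(\log n)}$ bits. Lemma~\ref{lem:base} below is a weaker variant of
their result, which we prove only to keep the paper self-contained. The new
step is Lemma~\ref{lem:switch}, which goes from low degree to degree one,
and then to $k+1$ coefficients.

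\textbf{Conditional disclosure of secrets}~\cite{GIKM} is the source of the
masks in Lemma~\ref{lem:switch}. Adding $\ell(u)\bz$ to a vector, with $\bz$
uniform, is the standard way to hide it unless $\ell(u)=0$.

\textbf{Schemes for long records}~\cite{CGKS,SRR} download at most twice the
record length, but their queries have $\Omega(N)$ bits. We know of no
earlier two-server information-theoretic scheme that combines a constant
download overhead on $O(\log N)$-bit records with upload $N^{1-\Omega(1)}$.

\section{A Role-Switching Algorithm for Shortening Answers}
\label{sec:switch}

\subsection{The Role-Switching Algorithm}

Our starting point is a splitting with a correction of low degree. It is
constructed in Appendix~\ref{app:base}.

\begin{lemma}[After~\cite{BPP}]\label{lem:base}
For $n\ge2$ there is an $(n,\Phi)$-splitting over $\F_2$ of cost
$2^{O(\log^4n)}$, where $\Phi$ consists of the monomials of degree at most
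$\kappa=O(\log^2n)$.
\end{lemma}

\textbf{A high-level description.} We use Lemma~\ref{lem:base} twice. The
\textit{outer} splitting has some cost $M$, and its hidden party knows
$\rho=(\gamma,\beta)\in\bits^M$. The \textit{inner} scheme is
Algorithm~\ref{alg:pir}, run with the splitting of Lemma~\ref{lem:base} for
$M$-bit indices. We apply it to the index $\rho$ and call its coins
$\sigma$. It produces a first query $\tau$ and a decoding vector
$\be\in\F_2^\Lambda$, both determined by $(\rho,\sigma)$. By
Lemma~\ref{lem:pir}, for every $g\colon\bits^M\to K$,
\begin{equation}\label{eq:inner}
g(\rho)=A'_g(\tau)+\langle\bm B'_g(\sigma),\be\rangle .
\end{equation}
The lengths of $\tau$, $\sigma$ and $\be$ are all $2^{O(\log^4M)}$. Each of
$\tau$ and $\sigma$, taken alone, is independent of $\rho$.

\begin{example}\label{ex:toy}
Suppose that the outer correction contains the term $u_1u_2\,g(\rho)$. Give
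the hidden party $\sigma$ and two uniform vectors $\bz_1,\bz_2$. It can then
compute
\[
G=\langle\bm B'_g(\sigma),\be\rangle,\qquad
G_i=\langle\bm B'_g(\sigma),\bz_i\rangle\quad(i=1,2).
\]
What the public party receives depends on $(u_1,u_2)$.
\begin{center}
\begin{tabular}{c|l|l}
$(u_1,u_2)$ & receives & computes $y=$\\
\hline
$(1,1)$ & $\tau$ & $g(\rho)+G$\\
$(0,1)$ & $\sigma,\ \be+\bz_1$ & $G+G_1$\\
$(1,0)$ & $\sigma,\ \be+\bz_2$ & $G+G_2$\\
$(0,0)$ & $\sigma,\ \be+\bz_1+\bz_2$ & $G+G_1+G_2$
\end{tabular}
\end{center}
No row reveals anything about $\rho$. In all four rows,
\[
u_1u_2\,g(\rho)=y+G+(1+u_1)G_1+(1+u_2)G_2 ,
\]
so the quadratic term has been replaced by an affine one.
\end{example}

Algorithm~\ref{alg:switch} gives the general construction. It handles sets
$Z_1,\ldots,Z_J\subseteq\bits^n$, where $Z_j$ is the set of common zeros of
functions $\ell_{j,1},\ldots,\ell_{j,D}\colon\bits^n\to K$. The new pads
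consist of $\beta$ and, for every $j\in[J]$, inner coins $\sigma_j$ and
vectors $\bz_{j,1},\ldots,\bz_{j,D}\in K^\Lambda$. All of them are uniform
and independent.

\begin{algorithm}[htb]
\caption{\textbf{RoleSwitching}$(u,\gamma,\text{new pads})$}
\label{alg:switch}
\begin{algorithmic}[1]
\STATE Set $v:=V(u,\gamma,\beta)$ and $\rho:=(\gamma,\beta)$;
\FOR{$j=1$ to $J$}
\STATE Let $\tau_j,\be_j$ be the inner first query and decoding vector for
the index $\rho$ and the coins $\sigma_j$;
\IF{$u\in Z_j$}
\STATE Set $m_j:=\tau_j$;
\ELSE
\STATE Set $\tilde\be_j:=\be_j+\sum_{i=1}^D\ell_{j,i}(u)\bz_{j,i}$;
\STATE Set $m_j:=(\sigma_j,\tilde\be_j)$;
\ENDIF
\ENDFOR
\RETURN the message $(v,m_1,\ldots,m_J)$;
\end{algorithmic}
\end{algorithm}

\subsection{A Proof of Correctness}

\begin{lemma}[Role-Switching Lemma]\label{lem:switch}
Suppose that $V$ is an $(n,\Phi)$-splitting over $K=\F_{2^w}$ of cost $M$.
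Let $\Psi$ be a set of functions $\bits^n\to K$ that contains the constant
$1$. Assume that every $\ell_{j,i}$ lies in the span of $\Psi$, and that
every $\phi\in\Phi$ lies in the span of $\one_{Z_1},\ldots,\one_{Z_J}$. Then
Algorithm~\ref{alg:switch} is an $(n,\Psi)$-splitting over $K$ of cost at
most
\[
M+J(1+Dw)\cdot2^{O(\log^4M)}.
\]
\end{lemma}
\begin{proof}
The bound on the cost follows from the lengths of $\tau_j$, $\sigma_j$ and
$\bz_{j,i}$.

For (S1), fix $u$ and $\rho$, which fixes $v$. The parts $m_1,\ldots,m_J$
use independent pads, so they are independent. If $u\in Z_j$, then
$m_j=\tau_j$, and its distribution does not depend on $\rho$ by the privacy
of the inner scheme. If $u\notin Z_j$, then $\ell_{j,i}(u)\ne0$ for some
$i$. In that case $\tilde\be_j$ is uniform for every value of $\sigma_j$, so
$m_j$ is uniform. Hence, given $u$, the tuple $(m_1,\ldots,m_J)$ is
independent of $\rho$, and its distribution depends on $u$ only. Since $v$
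has distribution $\mathcal D_u$, the whole message satisfies (S1).

For (S2), fix $F$. Expanding each $\phi\in\Phi$ in the indicators, we can
write the outer identity as
\begin{equation}\label{eq:outer}
F(u,\gamma)=A_F(u,v)+\sum_{j=1}^J\one_{Z_j}(u)\,g_j(\rho)
\end{equation}
for some functions $g_j\colon\bits^M\to K$. Define
\[
y_j=\begin{cases}
A'_{g_j}(\tau_j), & u\in Z_j,\\[2pt]
\langle\bm B'_{g_j}(\sigma_j),\tilde\be_j\rangle, & u\notin Z_j,
\end{cases}
\]
which is a function of $(u,m_j)$. Define also
\[
G_j=\langle\bm B'_{g_j}(\sigma_j),\be_j\rangle,\qquad
G_{j,i}=\langle\bm B'_{g_j}(\sigma_j),\bz_{j,i}\rangle .
\]
As $\be_j$ is determined by $(\rho,\sigma_j)$, these are functions of
$\gamma$ and the new pads. They do not involve $u$. We claim that
\begin{equation}\label{eq:key}
\one_{Z_j}(u)\,g_j(\rho)=y_j+G_j+\sum_{i=1}^D\ell_{j,i}(u)\,G_{j,i}.
\end{equation}
If $u\in Z_j$, then every $\ell_{j,i}(u)$ vanishes and~\eqref{eq:key}
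is~\eqref{eq:inner}. If $u\notin Z_j$, then
$y_j=G_j+\sum_i\ell_{j,i}(u)G_{j,i}$ by the definition of $\tilde\be_j$, and
both sides are zero.

Substitute~\eqref{eq:key} into~\eqref{eq:outer}. The sum
$A_F(u,v)+\sum_jy_j$ is a function of $u$ and the new message. What remains
is a linear combination of $1$ and the $\ell_{j,i}(u)$, with coefficients
that depend only on $\gamma$ and the new pads. Expanding these functions in
$\Psi$ gives (S2).
\end{proof}

\subsection{Reaching $n+1$ and $k+1$ Coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
For 1), start from Lemma~\ref{lem:base}, so that $\log M=O(\log^4n)$. The
monomial $u_T$ is the indicator of the common zeros of the affine functions
$1+u_i$, $i\in T$. Apply Lemma~\ref{lem:switch} with one set for each $T$ of
size at most $\kappa$, with $D=n$ (repeating the zero function as needed),
and with $\Psi=\{1,u_1,\ldots,u_n\}$. There are
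$J\le(n+1)^\kappa=2^{O(\log^3n)}$ sets, so the cost is
$M_1=2^{O(\log^{16}n)}$.

For 2), regard the splitting just obtained as a splitting over
$K=\F_{2^w}$. Divide $[n]$ into $k$ blocks of at most $\lceil n/k\rceil$
coordinates. Let $\zeta_s(u)\in K$ be an injective encoding of the
restriction of $u$ to block $s$, and put
$\Psi=\{1,\zeta_1,\ldots,\zeta_k\}$. Take as the sets $Z_j$ all nonempty
level sets $\{u\colon\zeta_s(u)+c=0\}$. There are at most
$k2^{\lceil n/k\rceil}$ of them, and each is the zero set of one function in
the span of $\Psi$. Their indicators span every function of a single block,
and in particular $1,u_1,\ldots,u_n$. Lemma~\ref{lem:switch}, with $D=1$ and
$M=M_1$, gives the cost $w2^{n/k}\cdot2^{O(\log^{64}n)}$.
\end{proof}

We have not tried to optimize the exponents $16$ and $64$. Any cheaper
splitting can be substituted for Lemma~\ref{lem:base}.

\section{Conclusions}
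\label{sec:conclusion}

Two non-colluding servers can deliver one of $N$ bits privately with a
download of $\lceil\log N\rceil+2$ bits and a quasi-polylogarithmic upload.
No scheme with subpolynomial upload downloads asymptotically less. For
linear schemes, each further bit in the answers is asymptotically worth a
factor of two in the query length, up to the threshold $\log N$.

Several questions remain open. We have not reduced the \textit{upload} to
polylogarithmic, and our servers are not known to run in polynomial time.
For nonlinear schemes with two answers of equal length $a<\log N$,
Theorem~\ref{thm:lower} gives $N/2^{2a}$, whereas our construction gives
about $N/2^a$. Finally, we have no matching lower bound for long records. In
particular, we do not know whether Merkle proofs can be retrieved with a
constant download overhead and upload $N^{o(1)}$.

\appendices

\section{Proof of Theorem~\ref{thm:lower}}
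\label{app:lower}

This is the argument of~\cite{KdW,WdW}, with matrix concentration in place
of quantum random access codes. We use the following
inequality~\cite[Thm.~4.1.1]{Tropp}. If $Q_1,\ldots,Q_N$ are real
$r_1\times r_2$ matrices of spectral norm at most $c$, and the $\xi_x$ are
independent uniform signs, then
\begin{equation}\label{eq:khin}
\mathbb E\,\Big\|\sum_x\xi_xQ_x\Big\|\le\sqrt{2Nc^2\ln(r_1+r_2)}.
\end{equation}

Let $p$ and $p'$ be the distributions of the two queries, restricted to
their supports. Let $\pi_x$ be their joint distribution for the index $x$.
Let $\Delta_x(q,y,q',y')\in[-1,1]$ be the expectation of
$(-1)^{\text{output}}$ when the queries are $q,q'$ and the answers are
$y,y'$. It does not depend on the database. Define
\[
Q_x[(q,y),(q',y')]=\frac{\pi_x(q,q')}{\sqrt{p(q)p'(q')}}\,
\Delta_x(q,y,q',y').
\]
Since $\pi_x$ has marginals $p$ and $p'$, the Cauchy--Schwarz inequality
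shows that the matrix with entries $\pi_x(q,q')/\sqrt{p(q)p'(q')}$ has norm
at most $1$. The entries of $Q_x$ are dominated in absolute value by the
tensor product of this matrix with an all-one matrix that has $2^d$ entries.
Hence $\|Q_x\|\le2^{d/2}$.

For a database $f$, let $\psi_f$ be the unit vector whose entry at $(q,y)$
is $\sqrt{p(q)}$ if the first server answers $q$ by $y$, and $0$ otherwise.
Define $\psi'_f$ in the same way for the second server. Correctness gives
$(-1)^{f(x)}\psi_f^{\top}Q_x\psi'_f\ge2\varepsilon$ for every $x$. Therefore
$\|\sum_x(-1)^{f(x)}Q_x\|\ge2\varepsilon N$ for every $f$. Taking $f$ at
random in~\eqref{eq:khin}, with $r_1+r_2\le2^{t+d+1}$, we get
\[
4\varepsilon^2N^2\le2N\cdot2^d(t+d+1). \tag*{\qed}
\]

\section{Proof of Lemma~\ref{lem:base}}
\label{app:base}

We follow the strategy of~\cite{BPP}. Each stage sends masked copies of all
hidden bits, and lowers the degree in $u$ by a constant factor at the price
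of a higher degree in the hidden bits. In place of their flat polynomials
and correlation lemma, we use coordinatewise majority and the following
interpolation lemma.

\begin{lemma}\label{lem:weights}
Let $m,r\ge1$ satisfy $2^r\ge m+2$. Put $\kappa=20r$ and $E=\F_{2^r}$. There
are functions $\omega\colon\bits^\kappa\to E\setminus\{0\}$ and
$\mu\colon\bits^\kappa\to E$ such that
\begin{itemize}
\item the coefficient of $u_{[\kappa]}$ in $\mu$ is $1$, and
\item $\mu\omega^i$ has degree less than $\kappa-r$ for $1\le i\le m$.
\end{itemize}
\end{lemma}
\begin{proof}
We use three standard facts on Reed--Muller codes~\cite[Ch.~13]{MS}, which
remain true after extending scalars from $\F_2$ to $E$. The coefficient of
$u_{[\kappa]}$ in a function $\psi$ is $\sum_u\psi(u)$. The degree of $\psi$
is less than $\kappa-r$ if and only if $\sum_u\psi(u)P(u)=0$ for all $P$ of
degree at most $r$. Finally, such a $P$ is determined by its values on any
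Hamming ball of radius $r$.

A ball of radius $2r=\kappa/10$ has fewer than $2^{\kappa/2}$ points,
because the binary entropy of $1/10$ is below $1/2$. Since
$m+1\le2^{\kappa/2}$, we can greedily choose $m+1$ centers at pairwise
distance more than $2r$. The balls $I_0,\ldots,I_m$ of radius $r$ around
them are disjoint. For each $c$ there is a function $\nu_c$, supported on
$I_c$, such that $\sum_u\nu_c(u)P(u)=P(0)$ for all $P$ of degree at most
$r$.

Choose distinct nonzero $\omega_0,\ldots,\omega_m\in E$. By Lagrange
interpolation at $0$, there are $\lambda_c\in E$ with $\sum_c\lambda_c=1$
and $\sum_c\lambda_c\omega_c^i=0$ for $1\le i\le m$. Let
$\mu=\sum_c\lambda_c\nu_c$. Let $\omega$ equal $\omega_c$ on $I_c$, and $1$
outside the balls. For every $P$ of degree at most $r$,
\[
\sum_u\mu(u)\omega(u)^iP(u)=P(0)\sum_c\lambda_c\omega_c^i .
\]
Taking $i=0$ and $P=1$ gives the first property, and taking $1\le i\le m$
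gives the second.
\end{proof}

Fix $R=\lceil80\ln n\rceil$, $m=n^{R+1}$ and $r=\lceil\log(m+2)\rceil$, and
take $\kappa,E,\omega,\mu$ from Lemma~\ref{lem:weights}. Then
$\kappa=O(\log^2n)$. If $\kappa\ge n$, then $\Phi$ spans all functions of
$u$ and no message is needed. So assume that $\kappa<n$.

We say that a function $F(u,\eta)$ of $u\in\bits^n$ and hidden bits
$\eta\in\bits^H$ has \textit{type} $(s,m')$ if it is a linear combination of
products $u_T\eta_I$ with $|T|\le s$ and $|I|\le m'$. For every set
$S\subseteq[n]$ of size $\kappa$, let $\beta_S\in E^H$ be a fresh uniform
pad, and define the \textit{word}
\[
y_S=\eta+\omega(u|_S)\,\beta_S\in E^H .
\]
Since $\omega$ never vanishes, the words are jointly uniform for every $u$
and $\eta$.

\begin{lemma}[One stage]\label{lem:stage}
Let $F$ be $\F_2$-valued of type $(s,m')$, where $m'\le m$. Then
\[
F(u,\eta)=A\big(u,(y_S)_S\big)+F'(u,\eta'),
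\]
where $A$ and $F'$ are $\F_2$-valued, $\eta'$ consists of $\eta$ and the
bits of all the pads, and $F'$ has type $(\max\{\kappa,79s/80\},\,nm')$.
\end{lemma}
\begin{proof}
\textbf{A change of basis.} For $|T|<\kappa$, put $\psi_T=u_T$. For
$|T|\ge\kappa$, put $b=\lfloor|T|/\kappa\rfloor$. Fix a partition of $T$
into sets $S_1,\ldots,S_b$ of size $\kappa$ and a remainder $T_0$, and put
\[
\psi_T=u_{T_0}\prod_{j=1}^b\mu(u|_{S_j}).
\]
By Lemma~\ref{lem:weights}, $\psi_T$ equals $u_T$ plus a combination of
monomials $u_{T'}$ with $T'\subsetneq T$. The change of basis is therefore
triangular, and
\[
F=\sum_{|T|\le s}\psi_T(u)\,g_T(\eta),
\]
where each $g_T$ is a multilinear polynomial over $E$ of degree at most
$m'$. The terms with $|T|<\kappa$ go into $F'$ unchanged. Now fix $T$ with
$|T|\ge\kappa$.

\textbf{Majority.} Let $\Maj$ be the multilinear polynomial over $\F_2$ that
computes the majority of $b$ bits, with ties broken arbitrarily. If more
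than half of its arguments equal the same bit, then $\Maj$ equals that bit
identically in the other arguments. Indeed, it is multilinear in them and
constant on their Boolean values. For $Y_1,\ldots,Y_b\in E^H$, define
\[
P(Y_1,\ldots,Y_b)=g_T\big((\Maj(Y_{1,i},\ldots,Y_{b,i}))_{i\in[H]}\big).
\]
This polynomial has degree at most $m'$ in each vector $Y_j$. With formal
variables $\theta_1,\ldots,\theta_b$, expand
\begin{multline*}
P(\eta+\theta_1\beta_{S_1},\ldots,\eta+\theta_b\beta_{S_b})\\
=\sum_{\bm i\in\{0,\ldots,m'\}^b}p_{\bm i}(\eta')\,
\theta_1^{i_1}\cdots\theta_b^{i_b}.
\end{multline*}
Each coordinate of a pad is a linear function of its $r$ bits, so
$p_{\bm i}$ has degree at most $bm'\le nm'$ in $\eta'$. Suppose that we set
$\theta_j=0$ outside a set of fewer than $b/2$ indices. Since $\eta$ is
Boolean, the left side then equals $g_T(\eta)$ identically. Hence
$p_{\bm0}=g_T(\eta)$, and $p_{\bm i}=0$ whenever $0<|\supp\bm i|<b/2$.

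\textbf{The error terms.} Substitute $\theta_j=\omega(u|_{S_j})$ and
multiply by $\psi_T(u)$. This gives
\begin{multline*}
\psi_T(u)\,g_T(\eta)=\psi_T(u)\,P(y_{S_1},\ldots,y_{S_b})\\
+\sum_{|\supp\bm i|\ge b/2}p_{\bm i}(\eta')\,u_{T_0}
\prod_{j=1}^b(\mu\omega^{i_j})(u|_{S_j}).
\end{multline*}
The first term on the right is a function of $u$ and the words, and it goes
into $A$. In each remaining term, at least $b/2$ of the factors
$\mu\omega^{i_j}$ have $1\le i_j\le m$, and thus have degree below
$\kappa-r$. The other factors have degree at most $\kappa$. As
$b\ge|T|/(2\kappa)$, the degree in $u$ is at most
\[
|T|-\frac{br}{2}\le|T|\Big(1-\frac{r}{4\kappa}\Big)=\frac{79}{80}\,|T|.
\]
These terms go into $F'$.

Summing over $T$ proves the identity over $E$. Finally, apply to both sides
an $\F_2$-linear map $E\to\F_2$ that sends $1$ to $1$. It fixes $F$, and it
acts on $F'$ coefficient by coefficient, so the type is preserved.
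\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Run $R$ stages. The first has $\eta=\gamma$, and each later stage takes as
its hidden bits $\gamma$ and all earlier pads. Let $\beta$ consist of all
the pads, and $v$ of all the words. These do not depend on $F$.

The words of a stage are uniform given $u$, $\gamma$ and the earlier pads,
which determine the earlier words. Hence the words of all stages are jointly
uniform, and (S1) holds.

Every $F(u,\gamma)$ has type $(n,n)$. After $j\le R$ stages, the hidden
degree is at most $n^{j+1}\le m$, so Lemma~\ref{lem:stage} applies at every
stage. After $R$ stages, the degree in $u$ is at most
$\max\{\kappa,n(79/80)^R\}=\kappa$. Adding up the functions $A$ of all
stages, and expanding the last $F'$ in the monomials $u_T$, gives (S2).

Each stage multiplies the number of hidden bits by at most $1+rn^\kappa$,
and the words have the same total length as the pads. The cost is therefore
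at most
\[
n(1+rn^\kappa)^R=2^{O(\log^4n)}. \qedhere
\]
\end{proof}

\end{document}
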